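\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, enumerate, times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sing}{\operatorname{Sing}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Triple planes with branch curve of degree at most 10]
{A short proof of the classification of triple planes with branch curve of degree at most 10}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ciliberto--Miranda classification of normal triple planes with branch curve of degree at most 10. The proof also decides the case which they left open.
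\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The classification of triple planes by the degree $d$ of the branch curve goes back to Du Val \cite{Du}, who worked under generality assumptions, and to Pompilj \cite{P1}, who studied the case $d=4$ in detail. The modern theory, due to Miranda \cite{M} and to Casnati and Ekedahl \cite{CE}, describes a triple cover by means of a rank $2$ vector bundle, the Tschirnhausen bundle.

Ciliberto and Miranda \cite{CM} recently classified the non--cyclic triple planes with $d\leq 10$, assuming only that the surface is normal. They go through the possible values of $p_g$ and $q$, using a theorem of Pompilj on irrational pencils. Their longest step is the exclusion of $d=8$, $q=1$, by a case analysis of linear systems on elliptic ruled surfaces. They leave open whether $d=10$, $p_g=0$, $q=1$ is possible, either for a properly elliptic surface or for a ruled one.

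Here we deduce the whole classification from one observation. If $d\leq 10$, then over a jumping line of the Tschirnhausen bundle there lies a smooth rational curve of degree $1$ and self--intersection $0$. This curve moves and makes the surface a cone, but the bundle of a cone splits. So there are no jumping lines, and the surface is birational to a divisor of known class in one of three threefolds. The classification is then read off from these models. In particular, the case $d=8$, $q=1$ is excluded because a reduced conic is either smooth or a pair of lines. Pompilj's theorem is not needed, and cyclic covers need not be set aside.

The plan of excluding jumping lines and then applying Van de Ven's theorem on uniform bundles is due to Shirane \cite{S}, who carried it out for $d=6$ by a computation with the discriminant. The preprint \cite{FW} of Fang and Wang asserts uniformity for all $d\leq 18$, $d\neq 16$, so it contains the statement of our Theorem \ref{thm:bundle}. Its proof, however, treats the vanishing of a section of a positive line bundle on a line as a contradiction. The same argument is applied there to $d=14$, where \cite{FPV} gives counterexamples, and we make no use of it. The relation between special lines of the bundle and curves of degree $1$ on the cover appears, for general smooth triple planes with $p_g=q=0$, in the paper \cite{FPV} of Faenzi, Polizzi and Vall\`es. The general members of our models are in \cite[Sect. 10]{M}. The facts on normal quartic surfaces in Section \ref{sec:10} are known (see \cite{Co} for Noether's rational quartics, and \cite{U,IN}), but we prove what we need by classical adjunction. What is new is the proof of Theorem \ref{thm:bundle} and its use for the singular surfaces.

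The paper is organized as follows. Section \ref{sec:prel} contains notation and standard facts. In Section \ref{sec:lines} we describe the triple planes ruled by lines, and in Section \ref{sec:bundle} we determine the Tschirnhausen bundle.

The classification theorem consists of the propositions in Sections \ref{sec:4}--\ref{sec:10}. For $d=4$ the surface is a rational normal cubic scroll. For $d=6$ it is a normal cubic surface or the symmetric square of an elliptic curve. In these two degrees we also recover the description of the branch curves given in \cite{CM}. For $d=8$ the surface is a cone over a curve of genus $2$, or it is rational and is mapped to the plane by the system $|4;2,1^9|$.

For $d=10$ the triple plane is given by the system $|4;1^{13}|$, or it is the projection of a normal quartic from a smooth point. This yields the K3 case, the cones and the four rational cases of \cite{CM}. It also shows that properly elliptic surfaces do not occur, while elliptic ruled ones do (Example \ref{ex:ell}). The Appendix, which is not used elsewhere, gives a short proof of Pompilj's theorem.

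\section{Preliminaries and notation}\label{sec:prel}

\subsection{General facts}
We work over $\bbC$. A \emph{triple plane} is a finite morphism $\pi:X\longrightarrow\bbP^2$ of degree $3$, with $X$ an irreducible normal surface. Since $X$ is the normalization of $\bbP^2$ in $\bbC(X)$, it is determined by any birational model over $\bbP^2$. The invariants $p_g$, $q$ and the Kodaira dimension are those of the minimal desingularization $\tilde X$.

Write $\pi_*\calO_X=\calO_{\bbP^2}\oplus V^\vee$, so that $V^\vee$ is the \emph{Tschirnhausen bundle}, and set $h=c_1(V)$. The branch curve $B$, in which components of total ramification are counted twice, has degree $d=2h$ (see \cite{M}). On any variety mapping to $\bbP^2$, we denote by $L$ the pull--back of the class of a line. The preimage $C\subset X$ of a general line is smooth and irreducible, with $C^2=3$ and genus $g=h-2$. If $g\geq2$, then $h^0(C,L)\leq 2$, so $\pi$ is given by the complete system $|L|$.

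If $D$ is a smooth irreducible curve on a smooth projective surface $Z$, the adjunction sequence gives
\begin{equation}\label{eq:adj}
\begin{aligned}
h^0(K_Z+D)&\geq g(D)-q(Z),\\
H^0(K_Z+D)&\cong H^0(K_D)\quad\text{if $Z$ is rational.}
\end{aligned}
\end{equation}

\subsection{The model in a projective bundle}\label{ssec:model}
Let $\rho:P\longrightarrow\bbP^2$ be the bundle of rank one quotients of $V$, with tautological class $\xi$. We use the structure theorem for triple covers \cite{M,CE} in the following form: \emph{a finite triple cover of smooth varieties with Tschirnhausen bundle $V^\vee$ embeds in $\bbP(V)$, over the base, as a divisor of class $3\xi-\rho^*c_1(V)$.}

Apply this away from the finite set $\pi(\Sing X)$, and let $W\subset P$ be the closure of the image. Then $W$ is an integral surface, birational to $X$ over $\bbP^2$, and $\Sing W$ lies in finitely many fibres of $\rho$. As $K_P\sim-2\xi+(h-3)L$, we have
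$$
W\sim 3\xi-hL,\qquad K_W\sim(\xi-3L)_{|W}.
$$
Let $Y$ be the minimal desingularization of the normalization $W'$ of $W$. Omitting pull--backs from the notation, we can write
\begin{equation}\label{eq:can}
K_Y\sim\xi-3L-\Delta,
\end{equation}
where $\Delta$ is supported over $\Sing W$, hence over finitely many points of $\bbP^2$. \emph{The divisor $\Delta$ is effective.} Indeed, its image in $W'$ is the conductor, which is effective, and $\Delta\cdot\theta=-K_Y\cdot\theta\leq 0$ for each curve $\theta$ contracted in $W'$. By the negativity lemma \cite[Lemma 3.39]{KM}, a divisor with these two properties is effective.

The surface $Y$ is a desingularization of $X$. If $K_Y+L$ is nef, no $(-1)$--curve is orthogonal to $L$, and therefore $Y=\tilde X$.

\subsection{Standard facts on adjunction}
A \emph{ruling} of a smooth projective surface $Z$ is a morphism to a smooth curve with general fibre $\bbP^1$. A smooth rational curve of self--intersection $0$ is a fibre of a ruling \cite[Prop. V.4.3]{BHPV}.

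A class on $Z$ is \emph{of type} $|n;m_1,\ldots,m_r|$ if, for some birational morphism $Z\longrightarrow\bbP^2$, it is the class of curves of degree $n$ with multiplicities $m_i$ at the points blown up. These points may be infinitely near, and there are $9-K_Z^2$ of them. Exponents denote repetitions, and zero multiplicities are omitted. The next two lemmas are well known.

\begin{lemma}\label{lem:nef}
Suppose that $M$ is nef and that $K_Z+M$ is effective but not nef. Then there is a $(-1)$--curve $\theta$ with $M\cdot\theta=0$.
\end{lemma}

\begin{proof}
An irreducible curve $\theta$ with $(K_Z+M)\cdot\theta<0$ has $\theta^2<0$ and $K_Z\cdot\theta<0$. So it is a $(-1)$--curve, and $M\cdot\theta<1$.
\end{proof}

\begin{lemma}\label{lem:rat}
Let $Z$ be rational, with $K_Z^2\leq 7$.
\begin{enumerate}[\rm (a)]
\item If a ruling of $Z$ has no section of self--intersection $\leq-3$, or has a section of self--intersection $0$, then its fibre class is of type $|1;1|$.
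\item A nef class $M$ with $M^2=0$ and $K_Z\cdot M=-2$ is the fibre class of a ruling.
\item A nef class $M$ with $M^2=-K_Z\cdot M=e\in\{1,2\}$ is of type $|3;1^{9-e}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Contracting curves in the fibres gives a morphism $Z\longrightarrow\bbF_n$, which factors through the blow--up of some point $y$. In the first case $n\leq2$, and $y$ is off the negative section if $n=2$. In the second case the section is a fibre of another ruling, and the two rulings allow us to take $n=0$. If $n\neq 1$, the elementary transformation at $y$ replaces $\bbF_n$ by $\bbF_1$.

(b) Riemann--Roch gives $h^0(M)\geq 2$. Let $F$ be a component of a general member of the movable part of $|M|$. Then $0\leq F^2\leq M\cdot F\leq M^2=0$, so by the index theorem $M\equiv tF$, with $t\geq1$. Hence $K_Z\cdot F=-2/t$, and the genus formula forces $t=1$ and $F\cong\bbP^1$.

(c) Riemann--Roch shows that $K_Z+M$ is effective. After contracting $(-1)$--curves orthogonal to $M$, we may assume that it is nef, by Lemma \ref{lem:nef}. Since $M\cdot(K_Z+M)=0$, the index theorem gives $M\sim-K_Z$. Thus $K_Z^2=e$, and no curve has self--intersection $\leq-3$. By (a), $Z$ is a blow--up of the plane.
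\end{proof}

\section{Triple planes ruled by lines}\label{sec:lines}

\subsection{Cones}
Let $\varphi:\Gamma\longrightarrow\bbP^1$ be a triple cover, with $\Gamma$ a smooth irreducible curve of genus $g$. The ring $\calR=\bigoplus_n H^0(\Gamma,\varphi^*\calO(n))$ is normal. It is a free graded $\bbC[x,y]$--module, because $\varphi_*\calO_\Gamma$ splits. We call the triple plane
$$
\Proj\calR[z]\longrightarrow\Proj\bbC[x,y,z]
$$
a \emph{cone}. By construction \emph{its Tschirnhausen bundle splits}. A cone is birational to $\Gamma\times\bbP^1$, so $q=g$. Its branch curve consists of $2g+4$ lines through $[0:0:1]$, counted with multiplicity.

\subsection{Incidence surfaces}\label{ssec:inc}
For a non--constant morphism $u$ from a smooth projective curve $\Gamma$ to the dual plane $\check\bbP^2$, set
$$
Z_u=\{(x,t)\in\bbP^2\times\Gamma\;:\;x\in u(t)\}.
$$
This is a $\bbP^1$--bundle over $\Gamma$ (compare \cite{S,LN}). Its fibre over $x\in\bbP^2$ is the divisor $u^*(x^\perp)$, where $x^\perp\subset\check\bbP^2$ is the line dual to $x$.

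If $u$ is the normalization of an irreducible cubic, then $Z_u$ is a triple plane. It is branched over $x$ exactly when $x^\perp$ is tangent to a branch of the cubic or passes through a cusp. By the Pl\"ucker formulas there are three cases.
\begin{itemize}
\item The cubic is smooth. Then $B$ is the dual sextic, with nine cusps, and the map $(x,t)\mapsto u^*(x^\perp)-t$ identifies $Z_u$ with the symmetric square of $\Gamma$. This is the \emph{basic exceptional example} of \cite{CM}.
\item The cubic is nodal. Then $B$ is the dual quartic, with three cusps.
\item The cubic is cuspidal. Then $B$ is the dual cuspidal cubic plus its flex tangent, which is the line dual to the cusp of $u(\Gamma)$.
\end{itemize}

\begin{lemma}\label{lem:lines}
Suppose that $Y$ has a ruling $Y\longrightarrow\Gamma$ whose fibre $F$ satisfies $L\cdot F=1$. Then either $X$ is a cone, or $g\leq 1$ and $X=Z_u$, with $u$ the normalization of a cubic of geometric genus $g$.
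\end{lemma}

\begin{proof}
Since $C\cdot F=1$, the curve $\Gamma$ has genus $g$. The general fibre maps isomorphically onto a line. This defines a non--constant morphism $u:\Gamma\longrightarrow\check\bbP^2$ such that $Y$ is birational to $Z_u$ over $\bbP^2$. Hence $\deg u^*\calO(1)=3$. So $u$ is either birational onto a cubic or a triple cover of a line. In the latter case $Z_u$ is birational over $\bbP^2$ to the cone defined by that cover.
\end{proof}

\section{The Tschirnhausen bundle}\label{sec:bundle}

Van de Ven's theorem \cite{V} says that \emph{a rank $2$ bundle on $\bbP^2$ with the same splitting type on all lines is either a sum of line bundles or a twist of the tangent bundle $T$.} Set $k=\lfloor h/2\rfloor$.

\begin{theorem}\label{thm:bundle}
If $d=4$ or $8$, then $V(-k)\cong\calO^{\oplus2}$. If $d=6$ or $10$, then $V(-k)$ is isomorphic to $\calO\oplus\calO(1)$ or to $T(-1)$.
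\end{theorem}

\begin{proof}
By Van de Ven's theorem it suffices to show that there is no line $\ell$ with
$$
V_{|\ell}\cong\calO_\ell(a)\oplus\calO_\ell(b),\qquad b\geq a+2.
$$
Suppose that there is one. From $a+b=h\leq5$ we get $a\leq 1$, and so $b>2a$. The quotient $\calO_\ell(a)$ defines a section $\sigma_\ell\subset P$ over $\ell$ with $\xi\cdot\sigma_\ell=a$. Since $W\cdot\sigma_\ell=2a-b<0$, this section lies on $W$.

As $\sigma_\ell$ dominates $\ell$, it is not contained in $\Sing W$. Its strict transform $F\subset Y$ maps birationally, hence isomorphically, onto $\ell$, and it is not a component of $\Delta$. By \eqref{eq:can} we have $K_Y\cdot F\leq a-3$, that is,
$$
F^2\geq 1-a\geq0.
$$
On the other hand, the index theorem gives $3F^2\leq(L\cdot F)^2=1$. Therefore $F^2=0$ and $a=1$, so that $h\geq4$ and $g\geq2$.

Now $F$ is a fibre of a ruling, and $X$ is a cone by Lemma \ref{lem:lines}. Hence $V$ splits, and every line has splitting type $(a,b)$. But then $W$ contains a section over the general line, contradicting the irreducibility of $C$.
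\end{proof}

From now on $d\leq 10$. Set $H=\xi-kL$, and let $\psi$ be the morphism defined on $P$ by $|H|$. The theorem leaves three possibilities:
\begin{enumerate}[\rm (I)]
\item $d=4$ or $8$, $P=\bbP^2\times\bbP^1$, and $\psi$ is the second projection;
\item $d=6$ or $10$, $\psi:P\longrightarrow\bbP^3$ is the blow--up of a point $p$, with exceptional divisor $\Pi\sim H-L$, and $\rho$ is the projection from $p$;
\item $d=6$ or $10$, $P\subset\bbP^2\times\check\bbP^2$ is the point--line incidence variety, and $\psi$ is the second projection.
\end{enumerate}
The formulas of Section \ref{ssec:model} become $W\sim3H+(3k-h)L$ and
\begin{equation}\label{eq:H}
K_Y+L\sim H-\Delta\qquad\text{if $d=8$ or $10$.}
\end{equation}

\section{Branch curve of degree 4}\label{sec:4}

\begin{proposition}\label{prop:4}
If $d=4$, then $X$ is a rational normal cubic scroll in $\bbP^4$, and $\pi$ is the projection from a line disjoint from $X$. If $X$ is a cone, $B$ consists of four lines in a pencil. Otherwise $X$ is smooth, and $B$ is either an irreducible quartic with three cusps or a cuspidal cubic plus its flex tangent. All three cases occur.
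\end{proposition}

\begin{proof}
Here $W\sim 3H+L$ in $\bbP^2\times\bbP^1$, so the fibres of $W\longrightarrow\bbP^1$ are lines. By Lemma \ref{lem:lines}, $X$ is the cone over a twisted cubic, or it is the surface $Z_u$ of a singular cubic. In the latter case $X$ is a $\bbP^1$--bundle over $\bbP^1$ on which $L$ is ample, has degree $1$ on the fibres, and satisfies $L^2=3$. So $X=\bbP(\calO(1)\oplus\calO(2))$, embedded by $|L|$ as the smooth cubic scroll. In both cases $\pi$ is given by a base point free net of hyperplane sections. The branch curves were found in Section \ref{sec:lines}.
\end{proof}

\section{Branch curve of degree 6}\label{sec:6}

\begin{proposition}\label{prop:6}
If $d=6$, then either $\pi$ is the basic exceptional example, or it is the projection of a normal cubic surface $X\subset\bbP^3$ from a point not on $X$. In the latter case either $X$ is rational, or $X$ is a cone, $q=1$ and $B$ consists of six lines in a pencil.
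\end{proposition}

\begin{proof}
Here $W\sim3H$ is the pull--back via $\psi$ of a cubic. Since $W$ is integral, this is an irreducible cubic surface missing $p$ in case (II), and an irreducible cubic curve in case (III). So $W$ is finite over $\bbP^2$. It is then a divisor with isolated singularities in a smooth threefold, hence it is normal and $X=W$. In case (III), $W$ is a $\bbP^1$--bundle over the cubic curve, which must therefore be smooth. In case (II), recall that an irreducible cubic surface is rational unless it is a cone over a smooth plane cubic.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $\pi$ be a non--cyclic projection of a smooth cubic surface $X$ from an external point. Then $B$ is either an irreducible sextic, or the union of two smooth cubics whose intersection cycle is $3(y_1+y_2+y_3)$, with $y_1+y_2+y_3$ cut out by a line. For a general centre of projection, $B$ is irreducible and its singularities are six ordinary cusps.
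\end{proposition}

\begin{proof}
Write $X$ as $z^3-3az+2b=0$, where $a\neq0$ and $b$ are ternary forms of degrees $2$ and $3$. The ramification curve $R\sim 2L$ is given by $z^2=a$, $z^3=b$. It maps bijectively onto $B$, which is given by $b^2=a^3$. Since $X$ is smooth, $R$ and $B$ are smooth where $a\neq0$, and the cubic $b=0$ is smooth where $a=0$. In particular $a$ and $b$ are coprime, so $R$ and $B$ are reduced.

At a point where $a=b=0$, choose analytic coordinates $(b,v)$ with $a\equiv v^m$ modulo $b$. Then $R$ and $B$ have the analytic types $z^2=v^m$ and $b^2=v^{3m}$. For $m$ odd both are unibranch. For $m$ even both have two smooth branches, meeting with multiplicity $m/2$ and $3m/2$ respectively. For a general centre the polar curve $R$ is smooth by Bertini's theorem. Then $m=1$ at six points, which proves the last assertion.

Suppose that $B=B_1+B_2$, and write accordingly $R=R_1+R_2$. By the above, $B_1\cdot B_2=3R_1\cdot R_2$. Since $B_1\cdot B_2\in\{5,8,9\}$, the curves $B_i$ are cubics and $R_1\cdot R_2=3$. Thus $R_1^2=R_1\cdot L=L^2=3$, and $R_1\sim L$ by the index theorem. The quadric $z^2=a$ therefore contains a plane cubic, hence a plane, so $a=x^2$ for a linear form $x$. Then $B$ is the union of the cubics $b=\pm x^3$, which meet as stated. They are smooth, because each singular point of $B$ is a double point lying on both.
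\end{proof}

\begin{remark}
The proof in \cite[Sect. 5]{CM} asserts that the points $y_i$ are distinct. They may coincide, as they do for the smooth cubic surface with $a=x^2$ and $b=y^3+xt^2$.
\end{remark}

\section{Branch curve of degree 8}\label{sec:8}

\begin{proposition}\label{prop:8}
If $d=8$, then one of the following holds:
\begin{enumerate}[\rm (i)]
\item $X$ is a cone, $q=2$, and $B$ consists of eight lines in a pencil;
\item $\tilde X$ is the plane blown up at $10$ points, and $L$ is of type $|4;2,1^9|$.
\end{enumerate}
In particular the Kodaira dimension is $-\infty$ and $q\neq1$.
\end{proposition}

\begin{proof}
Here $g=2$ and $W\sim3H+2L$ in $\bbP^2\times\bbP^1$. So the fibres of $W\longrightarrow\bbP^1$ are conics, and the general one is reduced. If it is a pair of lines, the Stein factorization of $Y\longrightarrow\bbP^1$ is a ruling with $L\cdot F=1$, and Lemma \ref{lem:lines} gives (i).

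If the general conic is smooth, then $Y\longrightarrow\bbP^1$ is a ruling with fibre class $H$, so $Y$ is rational. By \eqref{eq:adj} and \eqref{eq:H},
$$
h^0(Y,H-\Delta)=g=h^0(Y,H).
$$
Since $|H|$ has no base points, $\Delta=0$. Thus $K_Y+L\sim H$ is nef and $Y=\tilde X$. From $3=(H-K_Y)^2=4+K_Y^2$ we get $K_Y^2=-1$. As $L\sim H-K_Y$, case (ii) follows once $H$ is known to be of type $|1;1|$.

For this we use Lemma \ref{lem:rat}(a). Every section $\sigma$ satisfies $L\cdot\sigma=3+\sigma^2$. So if some section has $\sigma^2\leq-3$, it is contracted to a point $y\in\bbP^2$ lying on all the conics. A general line through $y$ is a component neither of $B$ nor of any of the conics, and it meets the general conic in one further point. Its pull--back to $Y$ is therefore a section $\tau$ plus contracted curves. Then $L\cdot\tau=3$, so $\tau^2=0$, and the lemma applies in this case too.
\end{proof}

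A general divisor in $|3H+2L|$ gives an example of case (ii).

\section{Branch curve of degree 10}\label{sec:10}

\subsection{The two models}
Let $Q\subset\bbP^3$ be a normal quartic and $p\in Q$ a smooth point. The \emph{projection of $Q$ from $p$} is the triple plane obtained by blowing up $p$ and contracting the strict transforms of the lines of $Q$ through $p$, if there are any. (This contraction, left implicit in \cite{CM}, makes the map finite.) The general plane section through $p$ is smooth, so $g=3$ and $d=10$.

\begin{proposition}\label{prop:10}
If $d=10$, then either $\tilde X$ is the plane blown up at $13$ points and $L$ is of type $|4;1^{13}|$, or $\pi$ is the projection of a normal quartic from a smooth point.
\end{proposition}

\begin{proof}
Here $W\sim 3H+L$. In case (III), $W$ has degree $1$ on the fibres of $\psi$, so $Y\longrightarrow\check\bbP^2$ is a birational morphism. Hence $Y$ is rational and $h^0(Y,H)=3=g$. As in the previous proof, $\Delta=0$ and $Y=\tilde X$. So $L\sim H-K_Y$ is of type $|4;1^r|$, where $r$ is the number of points blown up, and $L^2=3$ gives $r=13$.

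In case (II), $W\sim4H-\Pi$ is the strict transform of a quartic $Q$ which is smooth at $p$. The singular locus of $Q$ lies on finitely many lines through $p$ and does not contain $p$. So it is finite, and $Q$ is normal.
\end{proof}

In the rest of this section $\pi$ is the projection of $Q$ from $p$. Let $S$ be the minimal desingularization of $Q$, with hyperplane class $H$, and let $Y$ be the blow--up of $S$ at $p$, with exceptional curve $E$. Then $L\sim H-E$. We set $M=K_S+H$.

\subsection{The invariants}

\begin{proposition}\label{prop:inv}
One of the following holds:
\begin{enumerate}[\rm (i)]
\item $Q$ has canonical singularities and $S$ is a K3 surface, so that $p_g=1$ and $q=0$;
\item $X$ is a cone, $p_g=0$, $q=3$, and $B$ consists of ten lines in a pencil;
\item $X$ is birational to a ruled surface with $q\leq1$. In this case $M$ is nef and $Y=\tilde X$.
\end{enumerate}
\end{proposition}

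\begin{proof}
Since $K_Q\sim0$, we have $K_S\sim-D$, with $D$ effective and contracted in $Q$, as in Section \ref{ssec:model}. If $D=0$, the singularities are canonical, hence rational. Then $q=h^1(\calO_Q)=0$, and (i) holds.

If $D\neq0$, all plurigenera vanish and $K_S^2=D^2<0$. So $S$ has a ruling over a curve $\Gamma$ of genus $q$, which is dominated by $C$. If $q\geq3$, the Hurwitz formula shows that $C\longrightarrow\Gamma$ is an isomorphism, and Lemma \ref{lem:lines} gives (ii).

If $q\leq 2$, then $M$ is effective by \eqref{eq:adj}. It is nef by Lemma \ref{lem:nef} and the minimality of the desingularization. Hence
$$
0\leq M^2=4+K_S^2\leq4+8(1-q),
$$
so $q\leq1$. Finally $K_Y+L$ is the pull--back of $M$, so $Y=\tilde X$.
\end{proof}

In particular no triple plane with $d=10$ is properly elliptic. The other possibility left open in \cite{CM} does occur.

\begin{example}\label{ex:ell}
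The quartic $z^2t^2=x^4+y^4$ is singular only at the two points $x=y=zt=0$, so it is normal. Setting $y=1$ and $v=zt$, we see that it is birational to the product of $\bbP^1$ and the elliptic curve $v^2=x^4+1$. Its projection from any smooth point is a triple plane with $d=10$, $p_g=0$, $q=1$ and Kodaira dimension $-\infty$.

By Proposition \ref{prop:10}, every triple plane with these invariants comes in this way from a normal quartic of elliptic ruled type. These quartics are classified in \cite{U,IN}.
\end{example}

\subsection{The rational case}

\begin{proposition}\label{prop:rat}
If $d=10$ and $p_g=q=0$, then $X$ is rational and $L$ has one of the types
$$
|4;1^{13}|,\qquad |6;2^7,1^5|,\qquad |7;3,2^9,1|,\qquad |9;3^8,2,1^2|,
$$
where $\tilde X$ is the plane blown up at $13$, $12$, $11$, $11$ points respectively.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:10} and \ref{prop:inv}, we may assume that $\pi$ is the projection of a quartic, that $S$ is rational, that $M$ is nef and that $\tilde X=Y$. It suffices to find the type of $H\sim M-K_S$ on $S$, since passing to $L$ adds one simple point. We have
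$$
K_S\cdot M=K_S^2=M^2-4<0.
$$
By \eqref{eq:adj}, $|M|$ is a net which maps a smooth plane section of $Q$ onto its canonical model. As $S$ is rational, its image cannot be this curve of genus $3$, so it is the whole plane. If $M'$ is the movable part of $|M|$, it follows that
$$
1\leq M'^2\leq M\cdot M'\leq M^2\leq3.
$$

Suppose $M^2=1$, so $K_S^2=-3$. Then $M\sim M'$ by the index theorem. The only intersection point of two general members of the net is variable, so $|M|$ defines a birational morphism to the plane. Hence $H$ is of type $|4;1^{12}|$.

Suppose $M^2=2$, so $K_S^2=-2$. By Lemma \ref{lem:rat}(c), $M$ is of type $|3;1^7|$. Hence $H$ is of type $|6;2^7,1^4|$.

Suppose $M^2=3$, so $K_S^2=-1$. The class $N=K_S+M$ has $N^2=0$ and $K_S\cdot N=-2$, and it is effective by Riemann--Roch. If $N$ is nef, it is the fibre class of a ruling by Lemma \ref{lem:rat}(b). Since $H\sim N-2K_S$, each section $\sigma$ satisfies $0\leq H\cdot\sigma=5+2\sigma^2$. So $N$ is of type $|1;1|$ by Lemma \ref{lem:rat}(a), and $H$ is of type $|7;3,2^9|$.

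If $N$ is not nef, use Lemma \ref{lem:nef} to contract a $(-1)$--curve orthogonal to $M$. On the resulting surface $S_1$, the effective class $N_1=K_{S_1}+M$ has $N_1^2=-K_{S_1}\cdot N_1=1$. It is nef: otherwise a second contraction would give a class $N_2$ with $N_2^2=M\cdot N_2=2$, against the index theorem. By Lemma \ref{lem:rat}(c), $N_1$ is of type $|3;1^8|$. Since $K_{S_1}^2=0$, the class $M$ is of type $|6;2^8,1|$, and $H$ is of type $|9;3^8,2,1|$.
\end{proof}

This completes the classification. The four types of $H$ just found are those of the classical rational normal quartic surfaces; for their construction see \cite{Co} or \cite[Sect. 7]{CM}.

\section{Appendix: Pompilj's theorem}

The following result of \cite{P}, reproved in \cite[Sect. 2]{CM}, holds for every $d$.

\begin{theorem}
Let $X$ be a triple plane, and let $f:X\dashrightarrow\Gamma$ be a dominant map, with irreducible general fibre, to a smooth curve of genus $\gamma>0$. Then, birationally over $\bbP^2$ and $\Gamma$, $X$ is the pull--back either of a triple cover $\Gamma\longrightarrow\bbP^1$ by a map $\bbP^2\dashrightarrow\bbP^1$, or of the basic exceptional example by a dominant map $\bbP^2\dashrightarrow\bbP^2$. In the first case $B$ is supported on at most $2\gamma+4$ curves of a pencil.
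\end{theorem}

\begin{proof}
The map $f$ does not factor through $\pi$, and $\pi$ has prime degree. So $(\pi,f)$ maps $X$ birationally onto a surface $D\subset\bbP^2\times\Gamma$. Every line bundle on this product has the form $\calO(m)\boxtimes A$. Hence $D$ has an equation
$$
G_1(x)s_1(t)+\cdots+G_r(x)s_r(t)=0,
$$
with linearly independent forms $G_i$ and linearly independent sections $s_i$ of a line bundle $A$ of degree $3$. Since $D$ is irreducible and dominates $\Gamma$, the $s_i$ have no common zero, so $r\geq2$. If $r=2$, we are in the first case.

Otherwise $h^0(A)\geq3$, so $\gamma=1$, $r=3$, and $u=(s_1:s_2:s_3)$ embeds $\Gamma$ as a plane cubic. Then $D$ is birational to the pull--back of $Z_u$ by $(G_1:G_2:G_3)$. This map is dominant, because a net composed with a pencil has no integral member, whereas the net spanned by the $G_i$ contains the general fibre of $D\longrightarrow\Gamma$.
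\end{proof}

\end{document}
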